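\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcounter{result}[section]
\renewcommand{\theresult}{\thesection.\arabic{result}}
\newenvironment{named}[1]
  {\par\medskip\refstepcounter{result}\noindent{\bf #1 \theresult}\ \itshape}
  {\par\medskip}

\title{Automorphism Towers Can Become Centerless\\ at Any Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.} We show that for every ordinal $\gamma$ there is a group whose automorphism tower first becomes centerless at stage $\gamma$, answering a question of Hamkins. When $\gamma$ is countable, the group can be countable. The centers along the way can be prescribed too: for any odd prime $p$, they may form any transfinite sequence of finite noncyclic elementary abelian $p$-groups.
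\end{quote}

\noindent Whenever a group is mapped into its automorphism group, its center is destroyed. The automorphism group may well have a center of its own, but that is destroyed at the next step, and so it goes up the automorphism tower
$$G_0\to G_1\to G_2\to\cdots\to G_\omega\to G_{\omega+1}\to\cdots,$$
in which one takes automorphism groups at successor stages and direct limits at limit stages. How long can a tower go on finding new centers? We show in this paper that it can do so for exactly as long as we please. The idea is to supply the group with a fuse, a well-ordered stack of finite layers, and to arrange that one layer burns at each stage. The layer which is burning is the center, and when the fuse runs out the tower is centerless.

Most work on automorphism towers begins with a centerless group. Wielandt \cite{W} proved that the tower of a finite centerless group terminates in finitely many steps. Thomas \cite{T85} proved that the tower of any centerless group terminates, and that every ordinal occurs as the height of such a tower. Very recently Halevi and Kaplan \cite{HK} found, for each infinite $\kappa$, a centerless group of size $\kappa$ whose tower has height $\kappa^+$.

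Much less is known when there is a center. Hamkins \cite{H98} proved that every automorphism tower terminates, by showing that every tower reaches a centerless group. His proof does not say when this happens, and he asked which ordinals can be the first centerless stage (see \cite{H98}, \cite{Htall}). The dihedral group of order $8$ gives the value $\omega+1$, as do the further examples of Thomas reported in \cite{Htall}, and we know of no larger value in the literature. Recent progress on groups with a center, such as Mak's theorem \cite{M} that the tower of a finite group cannot have a nontrivial period, concerns the finite stages. Our answer to Hamkins' question is that every ordinal occurs, successor and limit alike.

Several of our tools are borrowed. The use of $\PGL_2$ of a field to turn a normalizer tower into an automorphism tower is due to Thomas \cite{T85} and was developed by Just, Shelah and Thomas \cite{JST}. Holding back a permutation until the factors it permutes have become alike is a device we take from Hamkins and Thomas \cite{HT}. Normalizer towers obtained from the fixed points of a module appear in \cite{HK}, and our triangular groups are variants of those of McLain \cite{Mc}. What we add is a way to control the center at every stage without having to compute the whole tower.

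In section 1 we state the theorem and explain the difficulties. We make the fuse in section 2, and in section 3 we attach to it a system of timers and assemble the group. In section 4 we follow the automorphism tower of this group by transfinite induction. The consequences, and some questions, are in section 5.

\section{How the Tower Works}

The {\it automorphism tower} of a group $G$ is defined by $G_0=G$ and $G_{\alpha+1}=\Aut(G_\alpha)$, with each element of $G_\alpha$ sent to the inner automorphism it induces. At a limit ordinal $\lambda$, the group $G_\lambda$ is the direct limit of the earlier groups along these maps. The {\it centerless stage} of $G$ is the least $\gamma$ with $Z(G_\gamma)=1$. Here is our goal.

\begin{named}{Center Theorem}\label{main}
Let $p$ be an odd prime, let $\gamma$ be an ordinal, and for each $\alpha<\gamma$ let $d_\alpha\geq2$ be an integer. Then there is a group $G$ such that $Z(G_\alpha)\cong(\Z/p\Z)^{d_\alpha}$ for every $\alpha<\gamma$, and $Z(G_\gamma)=1$.
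\end{named}

The first thing one might try is a group whose upper central series has length $\gamma$. Two things go wrong. An outer automorphism may move the higher terms of the series, so that they never become central. And each homomorphism $d:G\to Z(G)$ which vanishes on $Z(G)$ gives an automorphism $g\mapsto d(g)g$, and these may create centers that we did not ask for. We will deal with the first problem by tying the series to a simple group whose automorphisms we know. We will deal with the second by letting each layer acquire some automorphisms at the very moment that it becomes central. The unwanted automorphisms will still appear, but they will not be central. They accumulate, together with their own automorphisms, in a normal subgroup that we think of as debris.

Let us fix some conventions. Groups act on the left, $[x,y]=xyx^{-1}y^{-1}$, and an {\it involution} is an element of order $2$. A chain of subgroups is {\it continuous} if it takes unions at limits. A subgroup is {\it ascendant} if it begins a continuous well-ordered chain, each term normal in the next, which ends with the whole group. The {\it normalizer tower} of $P_0$ in $P$ is the continuous chain with $P_{\alpha+1}=N_P(P_\alpha)$. A {\it cocycle} from a group into one of its modules is a map with $d(gh)=d(g)+g\,d(h)$. Notice that if $g$ and $h$ commute, then
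\begin{equation}\label{commute}
(g-1)\,d(h)=(h-1)\,d(g).
\end{equation}

Apart from elementary algebra, we need three published results.

\begin{named}{Fact}\label{field}
{\rm(Fried and Koll\'ar \cite{FK}; see \cite[Sections 4.1--4.3]{Tbook})} For every group $B$ there is a field $F$ of size $|B|+\aleph_0$ with $\Aut(F)\cong B$.
\end{named}

\begin{named}{Fact}\label{psl}
{\rm(Schreier and van der Waerden \cite{SW})} If $F$ is an infinite field, then the automorphism group of the nonabelian simple group $\PSL_2(F)$ is $\PGL_2(F)\rtimes\Aut(F)$, acting in the natural way.
\end{named}

\begin{named}{Fact}\label{hp}
{\rm(See \cite[Section 12.1]{R})} Every ascendant abelian subgroup of a group lies in a normal locally nilpotent subgroup, the Hirsch--Plotkin radical. A simple locally nilpotent group is abelian.
\end{named}

Call a continuous chain of groups $\langle K_\beta\mid\beta\leq\alpha\rangle$ {\it tame} if $K_0=1$ and, for every $\beta<\alpha$, the group $K_\beta$ is normal in $K_{\beta+1}$ and its centralizer there is solvable and has no involutions. Our debris will form a tame chain, and the next lemma will keep it from doing harm.

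\begin{named}{Debris Lemma}\label{debris}
The last group $K_\alpha$ of a tame chain has no nonabelian simple normal subgroup, and its center has no involutions.
\end{named}

\pf Let $N$ be a nontrivial normal subgroup of $K_\alpha$. By continuity, the first term of the chain to meet $N$ nontrivially has the form $K_{\beta+1}$. Let $N'=N\cap K_{\beta+1}$. Since $[N',K_\beta]\leq N\cap K_\beta=1$, the group $N'$ is solvable and has no involutions. In particular, $N$ does not have order $2$, and so there is no central involution. The groups $N\cap K_\eta$ show that $N'$ is ascendant in $N$. The last nontrivial term of the derived series of $N'$ is therefore an ascendant abelian subgroup of $N$, and by Fact \ref{hp} the group $N$ is not nonabelian simple.\done

\section{The Fuse}

From now on, fix $p$, $\gamma$ and the numbers $d_\alpha$. We may assume $\gamma>0$. Let $H$ be a vector space over $\F_p$ with a basis divided into {\it levels} $\alpha<\gamma$, the level $\alpha$ having $d_\alpha$ members. Write $|b|$ for the level of a basis vector $b$. Let $H_\alpha$ be the span of the levels below $\alpha$, and let $L_\alpha=H_{\alpha+1}/H_\alpha$ be the $\alpha^{\rm th}$ {\it layer}. Thus $H_\alpha=H$ and $L_\alpha=0$ when $\alpha\geq\gamma$.

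In each level, choose two basis vectors and call them {\it targets}. We regard linear maps on $H$ as matrices, the $(a,b)$ entry being the coefficient of $a$ in the image of $b$. Each column has only finitely many nonzero entries, and in all the matrices we use the same will be true of each row. In the ring of such matrices, the {\it finite} ones, those with finitely many nonzero entries altogether, form an ideal. Say that $g$ is {\it finitary} if $g-1$ is finite. Say that a matrix in this ring is {\it lowering} if its $(a,b)$ entry is zero unless $a$ is a target and $|a|<|b|$. Sums and products of lowering matrices are lowering.

Let $T$ be the group of all $1+n$ with $n$ finite and lowering. When $a$ is a target and $|a|<|b|$, it contains the elementary matrix $e_{ab}$, which sends $b$ to $b+a$ and fixes the other basis vectors. We have the usual relation
$$[e_{ac},e_{cb}]=e_{ab}.$$
Each $1+n$ in $T$ is a product of powers of those $e_{ab}$ for which the $(a,b)$ entry of $n$ is nonzero: write the factors from left to right in order of decreasing $|b|$, and no cross terms arise.

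We will also need some matrices which are not finitary. A {\it matching} is an injective partial function $m$ from basis vectors to targets, with disjoint domain and range, such that $|m(b)|<|b|$. Sending the remaining basis vectors to $0$ makes $m$ into a lowering matrix with $m^2=0$. A family $\mathcal M$ of matchings is {\it ample} if for every $\alpha$ and every infinite set $I$ of basis vectors above level $\alpha$, some member of $\mathcal M$ sends infinitely many elements of $I$ to basis vectors above level $\alpha$. The family of all countable matchings is ample, for example. Indeed, since the levels are finite, $I$ contains vectors $b_0,b_1,\ldots$ of strictly increasing level, and we may send each $b_{2k+1}$ to a target in the level of $b_{2k}$.

Fix an ample family $\mathcal M$, and let $U$ be the group generated by $T$ and the matrices $1+m$ for $m\in\mathcal M$. Every element of $U$ has the form $1+n$ with $n$ lowering, and $T$ is the normal subgroup of its finitary elements.

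Next come the automorphisms which the layers are to acquire. Let $t_\alpha$ negate the basis vectors of level $\alpha$ and fix the others. Let $\Gamma_\alpha$ be the finite $2$-group generated by $t_\alpha$ and the eight signed permutations of the two targets of level $\alpha$, and let $\Gamma=\bigoplus_{\alpha<\gamma}\Gamma_\alpha$. The elements of $\Gamma$ are finitary, and they conjugate lowering matrices to lowering matrices, so $[\Gamma,U]\leq T$. We therefore have groups of matrices
$$\Lambda=U\rtimes\Gamma\qquad\hbox{and}\qquad\Lambda_\alpha=U\rtimes\bigoplus_{\xi<\alpha}\Gamma_\xi\quad(\alpha\leq\gamma).$$
All of them preserve every $H_\xi$, and each $\Lambda_\alpha$ is normal in $\Lambda$. The group $\Lambda_\alpha$ is what will be acting on the fuse at stage $\alpha$. In the following four lemmas, $\alpha<\gamma$.

\begin{named}{Lemma}\label{fixed}
The group $\Lambda_\alpha$ acts trivially on $L_\beta$ for every $\beta\geq\alpha$. A vector of $H/H_\alpha$ which is fixed by every $e_{ab}$ with $|a|=\alpha$ lies in $L_\alpha$.
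\end{named}

\pf The group $U$ acts trivially on every layer, and $\Gamma_\xi$ moves only $L_\xi$. If $x$ has a nonzero coordinate at some $b$ above level $\alpha$, and $a$ is a target of level $\alpha$, then $(e_{ab}-1)x$ is a nonzero multiple of $a$.\done

The next lemma is the reason for the matchings. Without them, infinite sums of basis vectors would give cocycles, and these would lengthen the fuse.

\begin{named}{Cocycle Lemma}\label{cocycle}
For every cocycle $d:\Lambda_\alpha\to H/H_\alpha$ there is a vector $x\in H/H_\alpha$ such that $d(g)\equiv gx-x$ modulo $L_\alpha$ for all $g\in\Lambda_\alpha$.
\end{named}

\pf First we show that $d(e_{ab})=0$ when $|a|<\alpha$. On the subgroup which acts trivially on $H/H_\alpha$, the map $d$ is a homomorphism. That subgroup contains both $e_{ab}$ and $t_{|a|}$, and the second conjugates the first to its inverse. Since $p$ is odd, $d(e_{ab})=0$.

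Next we show that $d(e_{ab})\in L_\alpha$ when $|a|=\alpha$. Let $a'$ be the other target of level $\alpha$, and let $b'$ be any basis vector above level $\alpha$. The matrices $e_{ab}$ and $e_{a'b'}$ commute, so (\ref{commute}) gives
$$(e_{a'b'}-1)\,d(e_{ab})=(e_{ab}-1)\,d(e_{a'b'}).$$
The left side is a multiple of $a'$ and the right side is a multiple of $a$. Hence both are zero, and the $b'$ coordinate of $d(e_{ab})$ vanishes.

Now fix a target $a$ of level $\alpha$. Let $f$ range over the finite linear combinations of the coordinate functionals above level $\alpha$, and let $e_f\in T$ be the map $v\mapsto v+f(v)a$. By the previous paragraph, $f\mapsto d(e_f)$ is an additive map into $L_\alpha$. So there is a formal, possibly infinite, linear combination $x$ of the basis vectors above level $\alpha$ such that the $a$ coordinate of $d(e_f)$ is always $f(x)$.

Let $g\in\Lambda_\alpha$. Since the rows of $g$ are finite, $f\circ g$ is again one of our functionals. The vector $g^{-1}a$ differs from $a$ by a combination of targets below level $\alpha$, and so $g^{-1}e_fg=e_{f\circ g}\,y$, where $y$ is a product of matrices $e_{cb}$ with $|c|<\alpha$. Applying $d$ to the equation $e_fg=g\,e_{f\circ g}\,y$, we obtain
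$$d(e_f)+d(g)+f(d(g))\,a=d(g)+d(e_{f\circ g}).$$
Comparing $a$ coordinates gives $f(d(g))=f(gx)-f(x)$. Thus $d(g)$ agrees with the formal sum $gx-x$ in every coordinate above level $\alpha$.

It remains to see that $x$ is a finite sum. If it is not, then by ampleness there is an $m\in\mathcal M$ for which $mx$ has infinitely many nonzero coordinates above level $\alpha$. But these are coordinates of $d(1+m)$, which has only finitely many.\done

Let $C_\alpha$ be the group of elements of $\Lambda_\alpha$ which fix $H_\alpha$ pointwise.

\begin{named}{Commutator Lemma}\label{commutator}
If $u\in\Lambda_\alpha$ fixes $H_{\alpha+1}$ pointwise and $g\in\Lambda_\alpha$ is finitary, then $[g,u]$ lies in the commutator subgroup of $C_\alpha$.
\end{named}

\pf Since $u$ acts trivially on every layer, it lies in $U$. So $[g,u]$ is a finitary element of $U$, say $1+n$, and it fixes $H_{\alpha+1}$ pointwise. For $\beta\geq\alpha$, the group $\Lambda_\alpha$ acts trivially on $L_\beta$ and $L_{\beta+1}$. It therefore induces an abelian group on $H_{\beta+2}/H_\beta$, and so $[g,u]$ acts trivially there. Consequently, if the $(a,b)$ entry of $n$ is nonzero, then $|b|>\alpha$, and either $|a|<\alpha$ or $|a|+1<|b|$. In both cases there is a target $c$ with $|a|<|c|<|b|$ and $|c|\geq\alpha$. Then $e_{ab}=[e_{ac},e_{cb}]$ is a commutator of elements of $C_\alpha$, and $1+n$ is a product of powers of such matrices.\done

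Finally, we need to know that the automorphisms of one layer single out the next layer. Let $\Sigma_\alpha$ be the elementary abelian group generated by the $e_{ab}$ with $|a|=\alpha$ and $|b|=\alpha+1$. It is trivial if $\alpha+1=\gamma$. The group $\Gamma_\alpha$ acts on $\Sigma_\alpha$ and on $\Lambda_\alpha$ by conjugation.

\begin{named}{Next Layer Lemma}\label{next}
\begin{enumerate}
\item The $\Gamma_\alpha$-equivariant homomorphisms $\Sigma_\alpha\to L_\alpha$ are exactly the maps $u\mapsto(u-1)x$ for $x\in L_{\alpha+1}$, and different $x$ give different maps.
\item A $\Gamma_\alpha$-equivariant homomorphism $\Lambda_\alpha\to L_\alpha$ which vanishes on $\Sigma_\alpha$ is zero.
\end{enumerate}
\end{named}

\pf Let $V\leq L_\alpha$ be the plane spanned by the targets. As a $\Gamma_\alpha$-module it is absolutely irreducible, and $L_\alpha$ is the direct sum of $V$ and some one-dimensional modules. So the equivariant maps $V\to L_\alpha$ are the scalar multiples of the inclusion. Since $\Sigma_\alpha\cong\Hom(L_{\alpha+1},V)$ is a direct sum of copies of $V$, one for each basis vector of level $\alpha+1$, the first statement follows.

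For the second, let $d$ be such a homomorphism, and consider $e_{ab}$. If $|a|<\alpha$, it is conjugate in $\Lambda_\alpha$ to its inverse. If $|a|=\alpha$, it either lies in $\Sigma_\alpha$ or is a commutator. If $|a|>\alpha$, it commutes with $t_\alpha$, so that $d(e_{ab})=-d(e_{ab})$. In every case $d(e_{ab})=0$, and so $d$ vanishes on $T$. For any $g\in\Lambda_\alpha$ we have $[t_\alpha,g]\in T$, and hence $0=d([t_\alpha,g])=-2d(g)$.\done

\section{The Timers}

We must now arrange that $\Gamma_\alpha$ is absent through stage $\alpha$ and present from stage $\alpha+1$ on. Each layer gets its own timer.

\begin{named}{Timer Lemma}\label{timer}
For each $\alpha<\gamma$ there are a group $W^\alpha$ of size at most $|\alpha|+\aleph_0$, a homomorphism from $W^\alpha$ onto $\Gamma_\alpha$, and a subgroup $W^\alpha_0$ whose normalizer tower $\langle W^\alpha_\xi\rangle$ has the following properties. The image of $W^\alpha_\xi$ is trivial for $\xi\leq\alpha$ and is all of $\Gamma_\alpha$ for $\xi>\alpha$. For every $\xi$, the intersection of $W^\alpha_\xi$ with the kernel is generated by involutions.
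\end{named}

\pf Let $M$ be the vector space over $\F_2$ with basis $\{v_\eta\mid\eta<\alpha\}$, and let $M_\xi$ be the span of those $v_\eta$ with $\eta<\xi$. Let $Q$ be the group generated by the elementary matrices $v_\eta\mapsto v_\eta+v_\xi$ for $\xi<\eta<\alpha$. As in Lemma \ref{fixed}, the vectors of $M/M_\xi$ fixed by $Q$ form $M_{\xi+1}/M_\xi$. So the normalizer tower of $Q$ in $D=M\rtimes Q$ consists of the groups $D_\xi=M_\xi\rtimes Q$. Each is generated by involutions, and $D_\xi=D$ just when $\xi\geq\alpha$.

Let $W^\alpha=D^{\Gamma_\alpha}\rtimes\Gamma_\alpha$ be the regular wreath product. For $\xi\leq\alpha$, let $W^\alpha_\xi$ consist of the elements of the base group $D^{\Gamma_\alpha}$ whose coordinate at the identity lies in $D_\xi$. When $\xi<\alpha$, this subgroup contains every coordinate copy of $D$ but one. An element normalizing it must fix the exceptional coordinate, and so must lie in the base group. Its normalizer is therefore $W^\alpha_{\xi+1}$. When $\xi=\alpha$, it is the whole base group, and its normalizer is $W^\alpha$.\done

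We can now put the pieces together. The third clause below is what will tie the fuse to the simple group.

\begin{named}{Assembly Theorem}\label{assembly}
There are a group $P$ of size at most $|\gamma|+|\mathcal M|+\aleph_0$, having $H$ and a nonabelian simple group $S$ as normal subgroups, and a subgroup $P_0$ containing $H$ and $S$, whose normalizer tower $\langle P_\alpha\rangle$ satisfies the following for all $\alpha\leq\gamma$.
\begin{enumerate}
\item Conjugation on $S$ maps $P$ onto $\Aut(S)$, with kernel $H$.
\item Conjugation on $H$ maps $P_\alpha$ onto $\Lambda_\alpha$.
\item The kernel $R_\alpha$ of this last map is generated by involutions.
\end{enumerate}
\end{named}

\pf Let $\Delta=\bigoplus_{\alpha<\gamma}W^\alpha$ and $\Delta_\xi=\bigoplus_{\alpha<\gamma}W^\alpha_\xi$. Normalizers are computed factor by factor, so the groups $\Delta_\xi$ form a normalizer tower in $\Delta$. There is a natural map from $\Delta$ onto $\Gamma$, and it carries $\Delta_\xi$ onto $\bigoplus_{\alpha<\xi}\Gamma_\alpha$. Using this map, form $A=U\rtimes\Delta$, which maps onto $\Lambda$.

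Next we place $H$ in the center of a group generated by involutions. Adjoin two new basis vectors $y$ and $z$ to $H$, and let $E$ be the group of linear maps which fix $H$ pointwise and have the form
$$y\mapsto\pm y+h,\qquad z\mapsto z+cy+h'\qquad(h,h'\in H,\ c\in\F_p).$$
Identify $h\in H$ with the map which fixes $y$ and sends $z$ to $z+h$. These maps are central in $E$. The involution which negates $y$ and fixes $z$ inverts both the map $y\mapsto y+h$ (fixing $z$) and the map $z\mapsto z+y$ (fixing $y$), so each of these is a product of two involutions. Their commutator is $\pm h$. Thus $E$ is generated by involutions. The group $\Lambda$, extended so as to fix $y$ and $z$, normalizes $E$ and acts in the given way on $H\leq E$. So $A$ acts on $E$.

By Fact \ref{field}, choose an infinite field $F$ of the required size with $\Aut(F)\cong(E\rtimes A)/H$. Let
$$P=\PGL_2(F)\rtimes(E\rtimes A)\qquad\hbox{and}\qquad S=\PSL_2(F).$$
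Clause 1 is Fact \ref{psl}. Let $P_\xi$ be the preimage of $\Delta_\xi$ under the projection of $P$ onto $\Delta$. These groups form a normalizer tower, and clause 2 holds.

The group $R_\alpha$ is generated by $\PGL_2(F)$, by $E$, and by the kernel of $\Delta_\alpha\to\Gamma$. The last two are generated by involutions. So is the first. For the matrices $\left(\begin{smallmatrix}0&c\\1&0\end{smallmatrix}\right)$, with $c\in F^\times$, give an involution in every coset of $S$, including $S$ itself, and $S$ is simple. This proves clause 3.\done

Notice that $R_\alpha$ contains both $S$ and $H$. We call an element of $P_\alpha$ {\it finitary} if it acts on $H$ by a finitary matrix. These elements form a normal subgroup.

\section{Burning the Fuse}

Our group is $G=P_0$. Let us say that a stage $\alpha\leq\gamma$ of its automorphism tower is {\it orderly} if the earlier stages are orderly and we have a decomposition
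$$G_\alpha=K_\alpha\rtimes(P_\alpha/H_\alpha)$$
with the following properties.
\begin{enumerate}
\item[(a)] For $\beta<\alpha$, the map $G_\beta\to G_\alpha$ embeds $K_\beta$ in $K_\alpha$ and restricts to the natural map $P_\beta/H_\beta\to P_\alpha/H_\alpha$.
\item[(b)] The chain $\langle K_\beta\mid\beta\leq\alpha\rangle$ is tame.
\item[(c)] Every element of $P_\alpha$ which fixes $H_\alpha$ pointwise centralizes $K_\alpha$.
\item[(d)] No nontrivial element of $K_\alpha$ commutes with all of $K_\alpha$ and with all the finitary elements of $P_\alpha$.
\end{enumerate}
The group $K_\alpha$ is the debris. Stage $0$ is orderly, with $K_0=1$, and we will prove that every stage up to $\gamma$ is orderly.

When working at a fixed stage $\alpha$, we abbreviate
$$K=K_\alpha,\quad L=L_\alpha,\quad \bar H=H/H_\alpha,\quad \bar R=R_\alpha/H_\alpha,\quad \bar P=P_\alpha/H_\alpha,$$
and we identify $S$ with its image in $\bar P$. By (c), the group $\bar R$ centralizes $K$. So $S$, $L$, $\bar H$ and $\bar R$ are all normal in $G_\alpha$.

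\begin{named}{Lemma}\label{center}
Suppose stage $\alpha$ is orderly. Then the centralizer of $S$ in $G_\alpha$ is $J=K\times\bar H$, and the center of $J$ has no involutions. The subgroup $S$ is characteristic in $G_\alpha$, and $Z(G_\alpha)=L$.
\end{named}

\pf The description of $J$ follows from clause 1 of the Assembly Theorem. Its center is $Z(K)\times\bar H$, which has no involutions by the Debris Lemma and because $p$ is odd.Suppose $S'\neq S$ is a normal subgroup of $G_\alpha$ isomorphic to $S$. Then $S'\cap S=1$, so $S'\leq J$. Being perfect, $S'$ lies in $[J,J]\leq K$, contrary to the Debris Lemma. Thus $S$ is characteristic.

The layer $L$ is central, by Lemma \ref{fixed}. Conversely, a central element lies in $J$, so it has the form $kh$ with $k\in K$ and $h\in\bar H$. An element of $P_\alpha$ which acts as $e_{ab}$, with $|a|=\alpha$, commutes with $k$ by (c), and so it commutes with $h$. Hence $h\in L$ by Lemma \ref{fixed} (if $\alpha=\gamma$, then $\bar H$ is trivial anyway). It follows that $k$ is central, and so $k=1$ by (d).\done

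To take the next step, we need to understand the automorphisms which the simple group cannot see. Let $\Theta$ be the group of automorphisms of $G_\alpha$ fixing $S$ pointwise. If $\theta\in\Theta$, then $\theta$ preserves $J$, and $\theta(g)$ acts on $S$ just as $g$ does. So we may write, uniquely,
$$\theta(g)=k_\theta(g)\,d_\theta(g)\,g,\qquad k_\theta(g)\in K,\quad d_\theta(g)\in\bar H.$$

\begin{named}{Hidden Automorphism Lemma}\label{hidden}
Suppose stage $\alpha<\gamma$ is orderly and $\theta\in\Theta$.
\begin{enumerate}
\item The automorphism $\theta$ fixes $\bar R$ pointwise.
\item The map $d_\theta$ is a cocycle, and there is an $x\in\bar H$ such that $d_\theta(g)\equiv gx-x$ modulo $L$ for all $g\in G_\alpha$.
\item If $n\in P_\alpha$ fixes $H_{\alpha+1}$ pointwise, then $k_\theta(n)=1$.
\end{enumerate}
\end{named}

\pf For the first statement, suppose $r\in\bar R$ and $r^2=1$, and write $\theta(r)=jr$ with $j\in J$. Since $r$ centralizes $J$, so does $\theta(r)$, and hence $j\in Z(J)$. Also $j^2=(jr)^2=1$. So $j=1$ by Lemma \ref{center}. Such elements $r$ generate $\bar R$.

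For the second, put $j(g)=\theta(g)g^{-1}$, so that $j(gg')=j(g)\cdot g\,j(g')\,g^{-1}$. The projection $J\to\bar H$ is a homomorphism which respects conjugation by $G_\alpha$, and so $d_\theta$ is a cocycle. It vanishes on $\bar R$, and therefore induces a cocycle on $\bar P/\bar R=\Lambda_\alpha$. The Cocycle Lemma provides an $x$ which works for all $g\in\bar P$. Now suppose $k\in K$, and let $n\in\bar P$ act as $e_{ab}$ with $|a|=\alpha$. Then $k$ commutes with $n$ and acts trivially on $\bar H$, so $(e_{ab}-1)d_\theta(k)=0$ by (\ref{commute}). Hence $d_\theta(k)\in L$, and $x$ works on $K$ as well. Since $G_\alpha=K\bar P$, it works everywhere.

For the third, let $N\leq\bar P$ be the preimage of $C_\alpha$. It centralizes $K$ and is normal in $G_\alpha$. We compute modulo $\bar H$, where $\theta$ induces an automorphism which preserves $K$ and is given by $g\mapsto k_\theta(g)g$. If $n\in N$, then both $n$ and $\theta(n)$ centralize $K$, and so $k_\theta(n)\in Z(K)$. It follows that $k_\theta:N\to Z(K)$ is a homomorphism. Furthermore, for any $g\in G_\alpha$ the element $g\theta(n)g^{-1}$ centralizes $K$, so that $\theta(gng^{-1})=g\theta(n)g^{-1}$. This says that
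$$k_\theta(gng^{-1})=g\,k_\theta(n)\,g^{-1}.$$
Since $K\cap\bar H=1$, this equation holds in $G_\alpha$ itself.

Now let $n$ fix $H_{\alpha+1}$ pointwise, and let $g\in P_\alpha$ be finitary. The homomorphism $k_\theta$ is trivial on $\bar R$ and has abelian range, so $k_\theta([g,n])=1$ by the Commutator Lemma. Thus $g$ commutes with $k_\theta(n)$. So does every element of $K$, and (d) gives $k_\theta(n)=1$.\done

We are ready for the main step.

\begin{named}{Successor Theorem}\label{successor}
If stage $\alpha<\gamma$ is orderly, then so is stage $\alpha+1$.
\end{named}

\pf We first show that all of $P_{\alpha+1}$ acts on $G_\alpha$. By (c), the action of $P_\alpha$ on $K$ factors through the group that $P_\alpha$ induces on $H_\alpha$. But $P_{\alpha+1}$ induces the very same group on $H_\alpha$, since $\Gamma_\alpha$ fixes $H_\alpha$ pointwise. So the action on $K$ extends to $P_{\alpha+1}$, in such a way that the elements fixing $H_\alpha$ pointwise act trivially. The group $K\rtimes(P_{\alpha+1}/H_\alpha)$ has $G_\alpha$ as a normal subgroup, and so conjugation gives a homomorphism $P_{\alpha+1}\to\Aut(G_\alpha)$. An element of its kernel centralizes $S$, so it lies in $H$, and its image in $G_\alpha$ is central. By Lemma \ref{center}, the kernel is $H_{\alpha+1}$. We may therefore regard $P^+=P_{\alpha+1}/H_{\alpha+1}$ as a subgroup of $G_{\alpha+1}$.

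Any automorphism of $G_\alpha$ restricts to an automorphism of $S$. The restriction normalizes the image of $G_\alpha$ in $\Aut(S)=P/H$, which is $P_\alpha/H$, and so it lies in $P_{\alpha+1}/H$. Thus $G_{\alpha+1}=P^+\Theta$.

Let $\Theta_0$ be the group of those $\theta\in\Theta$ for which $d_\theta$ takes values in $L$, that is, which act trivially modulo $KL$. It is normalized by $P^+$. If $\theta\in\Theta$ and $x$ is as in Lemma \ref{hidden}, then following $\theta$ by conjugation by $x$ adds $x-gx$ to $d_\theta(g)$, and so produces an element of $\Theta_0$. Hence
$$G_{\alpha+1}=P^+\Theta_0.$$
An element of $P^+\cap\Theta_0$ is conjugation by some $h\in H$ which is fixed by $\Lambda_\alpha$ modulo $H_{\alpha+1}$, and conversely. By Lemma \ref{fixed}, therefore, $P^+\cap\Theta_0=L_{\alpha+1}$.

Our next task is to separate this layer from the debris. For $\theta\in\Theta_0$, the map $d_\theta:G_\alpha\to L$ is a homomorphism, and it induces a homomorphism $\delta_\theta:\Lambda_\alpha\to L$. Define
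$$\rho:\Theta_0\to\Hom(\Sigma_\alpha,L)$$
by letting $\rho(\theta)$ be the restriction of $\delta_\theta$ to $\Sigma_\alpha$. If $n\in\bar P$ acts as an element of $\Sigma_\alpha$, then $\theta(n)=d_\theta(n)n$ by Lemma \ref{hidden}(3). Since $\Theta_0$ fixes $L$ pointwise, it follows that $\rho$ is a homomorphism. Suppose $w\in P_{\alpha+1}$ acts on $H$ as $g\in\Lambda_{\alpha+1}=\Lambda_\alpha\Gamma_\alpha$. Then
$$\delta_{w\theta w^{-1}}(u)=g\,\delta_\theta(g^{-1}ug).$$
When $g\in\Lambda_\alpha$, this is just $\delta_\theta(u)$. So conjugation by $P^+$ affects $\rho$ only through the natural action of $\Gamma_\alpha$ on $\Hom(\Sigma_\alpha,L)$.

Since $\Gamma_\alpha$ is a $2$-group and $p$ is odd, we have $\Hom(\Sigma_\alpha,L)=X\oplus Y$, where $X$ is the space of $\Gamma_\alpha$-equivariant maps and $Y$ is a $\Gamma_\alpha$-invariant complement. By the Next Layer Lemma, $\rho$ maps $L_{\alpha+1}$ isomorphically onto $X$. Define
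$$K_{\alpha+1}=\rho^{-1}(Y).$$
This group is normalized by both $\Theta_0$ and $P^+$, and it is a complement to $L_{\alpha+1}$ in $\Theta_0$. Therefore $G_{\alpha+1}=K_{\alpha+1}\rtimes P^+$. Let us check the four properties.

\medskip
(a) Conjugation by $k\in K$ lies in $\Theta$ and has $d_\theta=0$, so it belongs to $K_{\alpha+1}$. The resulting map is injective, because $K\cap Z(G_\alpha)=1$. On $\bar P$ we have the natural map by construction.

\medskip
(b) An element $\theta\in K_{\alpha+1}$ preserves $KL$, and $L$ is central. So $\theta$ normalizes the group of conjugations by elements of $K$, which is to say that $K_\alpha$ is normal in $K_{\alpha+1}$. If $\theta$ centralizes $K_\alpha$, then $\theta(k)\in Lk$ for all $k\in K$. Hence $\theta$ induces an automorphism of $G_\alpha/L$ which is trivial on the normal subgroup $KL/L\cong K$ and on the quotient by it. Such automorphisms form a group isomorphic to a group of cocycles with values in $Z(K)$. This group is abelian, and it has no involutions since $Z(K)$ has none. Those $\theta$ which induce the identity on $G_\alpha/L$ form a subgroup of $\Hom(G_\alpha,L)$, an abelian $p$-group. So the centralizer of $K_\alpha$ in $K_{\alpha+1}$ is solvable and has no involutions.

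\medskip
(c) Suppose $w\in P_{\alpha+1}$ fixes $H_{\alpha+1}$ pointwise, and let $\theta\in K_{\alpha+1}$. Since $w$ acts trivially on every layer, it acts on $H$ as an element of $U$. So $w=rn$, where $r\in R_{\alpha+1}$ and $n\in P_\alpha$ fixes $H_{\alpha+1}$ pointwise. By Lemma \ref{hidden}(3) we have $\theta(n)\in Ln$, and so $\theta$ commutes with conjugation by $n$.

As for $r$, it centralizes $J$. Also $[r,P_\alpha]\leq R_{\alpha+1}\cap P_\alpha=R_\alpha$, so $r$ acts trivially on $G_\alpha/\bar R$. Given $g\in G_\alpha$, write $rgr^{-1}=sg$ with $s\in\bar R$, and $\theta(g)=jg$ with $j\in J$. Since $\theta$ fixes $s$, and $s$ commutes with $j$,
$$\theta(rgr^{-1})=sjg=jsg=r\,\theta(g)\,r^{-1}.$$
Thus $\theta$ commutes with $r$, and hence with $w$.

\medskip
(d) Suppose $\theta\in K_{\alpha+1}$ commutes with $K_{\alpha+1}$ and with the finitary elements of $P_{\alpha+1}$. Let $G^f$ be the normal subgroup of $G_\alpha$ generated by $K$ and the finitary elements of $P_\alpha$. It contains $\bar H$. For $g\in G^f$, the automorphism $\theta$ commutes with conjugation by $g$, so $\theta(g)\in Lg$. Hence $\theta$ induces the identity on $G^f/\bar H$. An automorphism which is the identity on a normal subgroup moves each element only by an element of that subgroup's centralizer. So for every $g\in G_\alpha$, the element $k_\theta(g)$ centralizes $G^f$ modulo $\bar H$. Since $K$ is normal and $K\cap\bar H=1$, it centralizes $G^f$ outright, and so $k_\theta(g)=1$ by (d) at stage $\alpha$. Thus $\theta(g)=d_\theta(g)g$ for all $g$.

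The elements of $P_{\alpha+1}$ which act as members of $\Gamma_\alpha$ are finitary, so they commute with $\theta$. Hence $\delta_\theta$ is $\Gamma_\alpha$-equivariant, and $\rho(\theta)\in X\cap Y=0$. By the second part of the Next Layer Lemma, $\delta_\theta=0$, which means that $d_\theta$ vanishes on $\bar P$. Finally, let $w\in P_{\alpha+1}$ act as $t_\alpha$. It centralizes $K$ and inverts $L$, and so for $k\in K$ we have $d_\theta(k)=d_\theta(wkw^{-1})=-d_\theta(k)$. Thus $d_\theta$ vanishes on $K$ too, and $\theta$ is the identity.\done

The limit stages take care of themselves.

\begin{named}{Limit Theorem}\label{limit}
If $\lambda\leq\gamma$ is a limit ordinal and every earlier stage is orderly, then stage $\lambda$ is orderly.
\end{named}

\pf By (a), the direct limit is $K_\lambda\rtimes(P_\lambda/H_\lambda)$, where $K_\lambda=\bigcup_{\beta<\lambda}K_\beta$; here we use that the chains $\langle P_\beta\rangle$ and $\langle H_\beta\rangle$ are continuous. Properties (a) and (b) are immediate. If $w\in P_\lambda$ fixes $H_\lambda$ pointwise, then for all sufficiently large $\beta<\lambda$ it lies in $P_\beta$ and centralizes $K_\beta$. This gives (c). For (d), suppose $k\in K_\beta$ commutes in $G_\lambda$ with $K_\lambda$ and with the finitary elements of $P_\lambda$. Its commutators with elements of $G_\beta$ lie in $K_\beta$, which embeds in $G_\lambda$. So already in $G_\beta$ it commutes with $K_\beta$ and with the finitary elements of $P_\beta$, and hence $k=1$.\done

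\noindent{\bf Proof of the Center Theorem \ref{main}: } By Theorems \ref{successor} and \ref{limit}, every stage $\alpha\leq\gamma$ is orderly. By Lemma \ref{center}, therefore, $Z(G_\alpha)=L_\alpha$. This is elementary abelian of order $p^{d_\alpha}$ when $\alpha<\gamma$, and trivial when $\alpha=\gamma$.\done

\section{The Possible Stages}

We can now answer Hamkins' question, and with groups that are not very large.

\begin{named}{Every Stage Theorem}\label{every}
Every ordinal $\gamma$ is the centerless stage of a group of size at most $(|\gamma|+\aleph_0)^{\aleph_0}$. Every countable ordinal is the centerless stage of a countable group. In both cases all the centers before stage $\gamma$ can have order $9$.
\end{named}

\pf The trivial group takes care of $\gamma=0$. Otherwise, apply the construction with $p=3$ and every $d_\alpha=2$. Taking $\mathcal M$ to be the family of all countable matchings gives the first bound, by the Assembly Theorem.

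When $\gamma$ is countable, we need only find a countable ample family. Every basis vector is now a target. There are infinitely many basis vectors above level $\alpha$ only if $\alpha+\omega\leq\gamma$, and for each such $\alpha$ we use three matchings. The first sends level $\alpha+2k+1$ onto level $\alpha+2k$ for every $k<\omega$. The second sends level $\alpha+2k+2$ onto level $\alpha+2k+1$. The third sends the countably many basis vectors of level at least $\alpha+\omega$, if there are any, injectively into the levels from $\alpha$ up to $\alpha+\omega$, the latter excluded. The three domains cover everything above level $\alpha$, so one of them meets any given infinite set of such vectors in an infinite set. At most two of these are sent to level $\alpha$ itself. The family is therefore ample.\done

Hamkins' proof \cite{H98} that every tower becomes centerless proceeds by waiting until each element which will ever be sent to the identity has been sent there. Our examples show that, even for the elements of the original group, the wait can have any length.

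\begin{named}{Corollary}
For every ordinal $\gamma$ there is a group $G$ such that the kernels of the maps $G\to G_\alpha$ increase strictly for $\alpha\leq\gamma$ and are constant thereafter.
\end{named}

\pf For the group we have built, the kernel at stage $\alpha\leq\gamma$ is $H_\alpha$, by (a). After stage $\gamma$ all the groups in the tower are centerless, and so all the maps are injective.\done

The Center Theorem allows the orders of the centers to spell out any binary sequence of any length. It is not true, however, that every sequence of abelian groups occurs. An element of $Z(\Aut(G))$ acts trivially on $G/Z(G)$, and the automorphisms which are trivial on both $G/Z(G)$ and $Z(G)$ form the group $\Hom(G/Z(G),Z(G))$. So a finite center is always followed by a center of finite exponent.

\begin{named}{Question}
Which transfinite sequences of abelian groups are the sequences of centers of automorphism towers?
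\end{named}

Our fuse and our timers are built into the group at the start, and when $\gamma$ is infinite they are infinite. A finite group would have to make its own as it went along, and we do not know whether this can be done.

\begin{named}{Question}
Is there a finite group whose centerless stage is greater than $\omega+1$?
\end{named}

\begin{thebibliography}{99}

\bibitem{FK} E. Fried and J. Koll\'ar, Automorphism groups of fields, in {\it Universal Algebra} (E. T. Schmidt et al., eds.), Colloq. Math. Soc. J\'anos Bolyai, 1981, 293--304.

\bibitem{HK} Y. Halevi and I. Kaplan, An automorphism tower of length $\kappa^+$, arXiv:2609.12010, 2026.

\bibitem{H98} J. D. Hamkins, Every group has a terminating transfinite automorphism tower, {\it Proc. Amer. Math. Soc.} 126 (1998), 3223--3226.

\bibitem{Htall} J. D. Hamkins, How tall is the automorphism tower of a group?, arXiv:math/9808094, 1998.

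\bibitem{HT} J. D. Hamkins and S. Thomas, Changing the heights of automorphism towers, {\it Ann. Pure Appl. Logic} 102 (2000), 139--157.

\bibitem{JST} W. Just, S. Shelah and S. Thomas, The automorphism tower problem revisited, {\it Adv. Math.} 148 (1999), 243--265.

\bibitem{M} H. Mak, Finite groups have no nontrivial periodic automorphism towers, arXiv:2612.41408, 2026.

\bibitem{Mc} D. H. McLain, A characteristically-simple group, {\it Proc. Cambridge Philos. Soc.} 50 (1954), 641--642.

\bibitem{R} D. J. S. Robinson, {\it A Course in the Theory of Groups}, Graduate Texts in Mathematics 80, Springer, 1982.

\bibitem{SW} O. Schreier and B. L. van der Waerden, Die Automorphismen der projektiven Gruppen, {\it Abh. Math. Sem. Univ. Hamburg} 6 (1928), 303--322.

\bibitem{T85} S. Thomas, The automorphism tower problem, {\it Proc. Amer. Math. Soc.} 95 (1985), 166--168.

\bibitem{Tbook} S. Thomas, {\it The Automorphism Tower Problem}, book manuscript, {\tt sites.math.rutgers.edu/\~{}sthomas/tower.pdf}.

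\bibitem{W} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, {\it Math. Z.} 45 (1939), 209--244.

\end{thebibliography}

\end{document}
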